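\documentclass[12pt,a4paper]{article}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Sublinear preprocessing is needless for local algorithms\\ on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local algorithm builds a structure on a graph, such as a large independent set, by letting each vertex decide from its constant-radius neighborhood. Cs\'oka proved that on bounded-degree graphs, knowledge of the isomorphism type of the whole graph can be replaced by one public random variable, at an arbitrarily small additive loss. We show that if the set of outputs is finite, or more generally if the problem is compact, then neither the degree bound nor the loss is needed. Much stronger preprocessing can be replaced in the same way: it may publish $o(n)$ bits about the identifiers and random seeds of the $n$ vertices, and each vertex may then make $q$ probes anywhere in the graph. The radius grows from $r$ to $2(r+q)$. We prove that the factor $2$, the bound $o(n)$ and the compactness assumption are all necessary.
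\end{abstract}

\section{Introduction}

In a local algorithm, each vertex of a graph computes its output from its neighborhood of constant radius. In a random local algorithm (RLA) the vertices carry independent random seeds, and in a mixed random local algorithm (MRLA) they also share one public random variable. The subject goes back to Linial \cite{Linial} and to Naor and Stockmeyer \cite{NaSt}. The usual goal is a feasible solution of an optimization problem whose expected value is close to the optimum.

Cs\'oka \cite{Csoka} asked what is gained by preprocessing, that is, by telling every vertex the isomorphism type of the whole graph. He showed that on a union-closed family of bounded-degree graphs, an algorithm with preprocessing that nearly attains the optimum can be replaced by an MRLA of the same radius, losing at most $\eps$ per vertex. The same holds for any guarantee that is an increasing concave function of the optimum. A shorter proof of the first statement appears in Lov\'asz's book \cite{Lovasz}. The public variable cannot be omitted, as the minimum cut problem shows \cite{Csoka}; see also \cite{Shared}. We know of no later strengthening of this theorem.

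The theorem has three limitations. It needs a degree bound. It loses an additive $\eps n$, which destroys an approximation ratio when the optimum is $o(n)$, as is common for dominating sets in graphs of large degree. Finally, the preprocessing sees only the unlabelled graph, whereas a real center would see the identifiers and the seeds, and could make its message depend on them.

Several related models have been studied. Korman, Sereni and Viennot \cite{KSV} removed the knowledge of global parameters from a class of distributed algorithms, while Balliu et al.\ \cite{Size} showed that knowing $n$ can matter when the radius grows with $n$. Preprocessing that gives each vertex its own advice can be very strong \cite{Advice,FHSS}. Local computation algorithms \cite{RTVX} may probe the graph anywhere. G\"o\"os, Hirvonen, Levi, Medina and Suomela \cite{GHLMS} showed that on bounded-degree graphs, without preprocessing, remote probes do not help, even when their number grows slowly with $n$.

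In this paper we remove all three limitations at once for compact problems, which include all problems with finitely many outputs. We allow a center that publishes $o(n)$ bits about the labelled graph, a constant number of arbitrary probes, and $o(n)$ violated constraints. We obtain an MRLA that violates no constraint and loses nothing in value, on every graph of the family. Its radius is twice the distance that the original algorithm can reach, and this is optimal. For bounded degrees we can avoid the doubling at the cost of an $\eps$. There we also prove a version for arbitrary problems, in which an $\eps$ fraction of the constraints may fail. For non-compact problems, exact feasibility cannot be recovered in our setting, so in that case we do not improve on the exact feasibility given by \cite{Csoka}. We also answer the question on weakly statistical algorithms posed in \cite{Csoka}.

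The proofs use several known ideas. Disjoint unions and a separation argument are the core of \cite{Csoka}. Hiding the input inside a large graph with shuffled identifiers is from \cite{GHLMS}. Trading a short message for a few revealed values of a random permutation is the presampling method of cryptography \cite{Unruh,CDG}. Ramsey's theorem was used to make algorithms order-invariant in \cite{NaSt}, and together with exchangeability to repair hypergraphs by Austin and Tao \cite{AuTa}. The main new step is Lemma~\ref{realize}. It shows that the random variables attached to vertex \emph{sets} by the Aldous--Hoover theorem can be generated exactly from vertex seeds within twice the radius.

\section{Model and results}\label{model}

\textbf{Graphs} are finite and nonempty, and may have loops and parallel edges. No degree bound is assumed unless stated. We write $|G|$ for the number of vertices, $G\cup H$ for the disjoint union, $N\times G$ for the union of $N$ copies of $G$, and $[n]=\{1,\dots,n\}$. The ball $B_r(x)=B_r(G,x)$ is the subgraph induced by the vertices within distance $r$ of $x$, rooted at $x$. The same symbol denotes its vertex set. For a family $\F$, let $\F_r$ be the set of isomorphism types of its $r$-balls, and let $s_r(G)$ be the distribution of the $r$-ball of a uniform random vertex of $G$.

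As in \cite{Csoka}, a \textbf{local choice problem} $(\F,C,\delta,\A,v)$ consists of
\begin{itemize}
\item a family $\F$ of graphs, closed under disjoint union;
\item a nonempty set $C$ of outputs and a positive integer $\delta$;
\item an isomorphism-invariant set $\A$ of pairs $(H,c)$ with $H\in\F_\delta$ and $c\colon V(H)\to C$;
\item a function $v\colon C\to(-\infty,M]$, where $M\ge0$.
\end{itemize}
A \textbf{choice} $c\colon V(G)\to C$ \textbf{violates} $x$ if $(B_\delta(x),c|_{B_\delta(x)})\notin\A$. Let $e(G,c)$ be the fraction of violated vertices. The choice is \textbf{allowed} if $e(G,c)=0$. Put
\[
\bar v(G,c)=\frac1{|G|}\sum_{x\in V(G)}v(c(x)),\qquad v^*(G)=\sup_{c\text{ allowed}}\bar v(G,c).
\]
The problem is \textbf{compact} if $C$ is a compact metric space, $v$ is continuous, and $\{c:(H,c)\in\A\}$ is closed for every $H$. Independent set, vertex cover and dominating set are examples, and so are their fractional relaxations. All sets and maps below are assumed measurable, and all sources of randomness take values in standard Borel spaces.

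Let the seeds $\omega_x$ and the public variable $g$ be independent and uniform on $[0,1]$. In an \textbf{RLA} of radius $r$, the output $c(x)$ is a function of the isomorphism type of $B_r(x)$ decorated with its seeds. In an \textbf{MRLA} it may also depend on $g$, in a \textbf{PRLA} on the isomorphism type of $G$, and in a \textbf{PMRLA} on both. We write $l[G]$ for the random choice produced by an algorithm $l$. The algorithm is \textbf{correct} if $l[G]$ is allowed with probability $1$ for every $G\in\F$.

\begin{Def}
An \textbf{informed local algorithm} (\textbf{ILA}) with radius $r$ and $q$ probes works on a graph $G$ with $n$ vertices as follows.
\begin{itemize}
\item The vertices get addresses by a uniform random bijection $\pi\colon V(G)\to[n]$.
\item A center that sees $G$ and $\pi$ publishes a random message $m$.
\item Each vertex $x$ receives $m$ and the ball $B_r(x)$ labelled by addresses. It makes at most $q$ probes, one after the other, and then outputs $c(x)$. A probe names any $a\in[n]$, and the answer is the multiset of addresses of the neighbors of $\pi^{-1}(a)$.
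\end{itemize}
The probes and the output are functions of $m$ and of what $x$ has seen so far. These functions are the same for all vertices, but may depend on $G$. An ILA $l$ is \textbf{admissible} if
\[
I(m;\pi)=o(n)\qquad\text{and}\qquad \E\, e(G,l[G])=o(1),
\]
uniformly over $G\in\F$ as $n=|G|\to\infty$. Here $I$ denotes mutual information.
\end{Def}

Every correct PMRLA is an admissible ILA with $q=0$. Indeed, let $m$ consist of $g$ and the table $(\omega_{\pi^{-1}(a)})_{a\in[n]}$, which are independent of $\pi$. If the center appends $k$ bits that depend arbitrarily on $G$, $\pi$, $g$ and the seeds, then $I(m;\pi)\le k\log2$. So any $o(n)$ such bits are permitted. The case $r=0$ contains the local computation algorithms with $q$ probes, unlimited shared randomness, and $o(n)$ bits of memory written by arbitrary preprocessing.

A problem is \textbf{approximable in MRLA} if for every $\eps>0$ some correct MRLA $l$ satisfies $\E\,\bar v(G,l[G])\ge v^*(G)-\eps$ for all $G\in\F$. It is \textbf{approximable in ILA} if the same holds with admissible ILAs in place of correct MRLAs.

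\begin{Theorem}\label{main}
Let $\F$ be any union-closed family of finite graphs. If a compact local choice problem on $\F$ is approximable in ILA, then it is approximable in MRLA.
\end{Theorem}

\begin{Remark}
The more general Theorem~\ref{general} preserves approximation ratios exactly. For example, suppose that an admissible ILA finds, on the graphs of $\F$, a set of expected size at most $\rho$ times the domination number, plus $o(n)$, that dominates all but $o(n)$ vertices in expectation. Then an MRLA finds a dominating set of expected size at most $\rho$ times the domination number, on every graph of $\F$.
\end{Remark}

Section~\ref{sec:proof} contains the general statements and their proofs. Section~\ref{sec:sharp} shows that they are sharp.

\section{Proof of the main results}\label{sec:proof}

Call $t\colon\F\to\R$ \textbf{concave} if
\[
t(G\cup H)\ge\frac{|G|\,t(G)+|H|\,t(H)}{|G|+|H|}\qquad\text{for all }G,H\in\F.
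\]
When $v^*$ is finite, it satisfies this with equality. Hence $b(v^*(G))$ is concave for every concave $b\colon\R\to\R$. We say that an algorithm $l$ \textbf{asymptotically attains} $t$ if $\E\,\bar v(G,l[G])\ge t(G)-o(1)$, uniformly over $G\in\F$ as $|G|\to\infty$.

\begin{Theorem}\label{general}
Consider a compact local choice problem and a concave $t\colon\F\to\R$. Suppose that an admissible ILA with radius $r$ and $q$ probes asymptotically attains $t$. Then there is a correct MRLA $l'$ of radius $2(r+q)$ such that
\[
\E\,\bar v(G,l'[G])\ge t(G)\qquad\text{for every }G\in\F.
\]
\end{Theorem}

\begin{Theorem}\label{bounded}
Consider any local choice problem in which $\F$ has bounded degrees, a concave $t\colon\F\to\R$, and $\eps>0$. Suppose that an admissible ILA with radius $r$ and $q$ probes asymptotically attains $t$.
\begin{itemize}
\item[(a)] There is an MRLA $l'$ of radius $r+q$ such that $\E\,\bar v(G,l'[G])\ge t(G)-\eps$ and $\E\,e(G,l'[G])\le\eps$ for every $G\in\F$.
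\item[(b)] If the problem is compact, then $l'$ can be chosen to be correct.
\end{itemize}
\end{Theorem}

\subsection{Proof of Theorems~\ref{main} and \ref{general}}

Let $l$ be the given ILA, put $R=r+q$, and fix some $c_0\in C$. Let $\B$ be the countable set of rooted graphs whose vertex set is a finite subset of $\N$ and whose vertices are all within distance $R$ of the root. A \textbf{rule} is a map $X\colon\B\to C$. Given a graph $G$ and an injection $\lambda\colon V(G)\to\N$, it defines the choice
\[
X[G,\lambda](x)=X\big(\lambda(B_R(G,x))\big).
\]
A random rule is \textbf{$L$-symmetric} if its law is invariant under the permutations of $[L]$, acting on $\N$ by fixing the other integers. It is \textbf{symmetric} if this holds for all $L$. For an $L$-symmetric $X$, the law of $X[G,\lambda]$ is the same for all injections $\lambda$ into $[L]$, and we then write $X[G]$.

The first lemma removes the center and the probes on a single graph.

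\begin{Lemma}\label{extract}
Let $H\in\F$ and $L\ge|H|$. Let $c_N$ be the restriction of $l[N\times H]$ to a uniform random copy of $H$, viewed as a choice on $H$. Then there are $L$-symmetric random rules $X_N$ such that the total variation distance between $X_N[H]$ and $c_N$ tends to $0$ as $N\to\infty$.
\end{Lemma}

\begin{proof}
Put $h=|H|$, $n=Nh$, $I=I(m;\pi)=o(N)$ and $J=\lceil\sqrt{N(I+1)}\,\rceil$. Then $J=o(N)$ and $I/J=o(1)$.

\emph{Making the addresses independent of the message.}
Choose independent uniform indices $i_1,\dots,i_J\in[N]$, independently of $(m,\pi)$, and let $m^+=(m,i_1,\dots,i_J)$. Let $D_j$ be the union of the $i_j$-th copy and of all copies containing a vertex probed by some vertex of the $i_j$-th copy. It consists of at most $1+hq$ copies. Let $T_j$ be the partial map $\pi|_{D_j}$, and write $T_{<j}=(T_1,\dots,T_{j-1})$.

Each $T_j$ is a function of $(m^+,\pi)$, and $(m^+,T_j)$ determines the outputs on the $i_j$-th copy. Replacing $\pi$ by another bijection extending $T_j$ does not change the runs of the vertices of that copy, so it does not change $T_j$.

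Let $P$ be the law of $(m^+,\pi)$, and let $Q$ be the product of its two marginals. By the last observation, under $Q$ and given $(m^+,T_{<j})$, the bijection $\pi$ is uniform among the extensions of $T_{<j}$. The chain rule and the data processing inequality for relative entropy give
\[
\sum_{j=1}^J\E_P\,\mathrm{KL}\big(P_{T_j\mid m^+,T_{<j}}\,\big\|\,Q_{T_j\mid m^+,T_{<j}}\big)\le \mathrm{KL}(P\,\|\,Q)=I.
\]
Fix a $j$ whose term is at most $I/J$. Sample $(m^+,T_{<j})$ according to $P$, and then let $\pi'$ be a uniform bijection extending $T_{<j}$. Let $c'$ be the output on the $i_j$-th copy when the vertices run with message $m$ and addresses $\pi'$. With addresses $\pi$, the output on this copy has the law of $c_N$. By Pinsker's inequality, the distance between $c'$ and $c_N$ is at most $\sqrt{I/(2J)}=o(1)$.

\emph{Defining the rule.}
The set $D=D_1\cup\dots\cup D_{j-1}$ consists of $o(N)$ copies and is independent of $i_j$. So it contains the $i_j$-th copy with probability $o(1)$, and in that case we let $X_N$ be constantly $c_0$. Otherwise choose, as a function of $(m^+,T_{<j})$, a union $U$ of $L$ copies that avoids $D$ and contains the $i_j$-th copy. Let $A=\pi'(U)$, and let $Z$ consist of $m^+$, $T_{<j}$ and the restriction of $\pi'$ to the complement of $U$. Given $Z$, the map $\pi'|_U$ is a uniform bijection onto $A$.

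For $B\in\B$ with $V(B)\subseteq A$, define $X'(B)$ by simulating the root of $B$ with message $m$, starting from its $r$-ball in $B$. A probe outside $A$ is answered using $Z$. A probe to an address in $A$ that has already appeared in the run is answered from $B$. At any other probe, or if the run is undefined, we abort and output $c_0$. Thus $X'$ depends only on $Z$.

Suppose that $B=\pi'(B_R(x))$ for some $x$ in the $i_j$-th copy. By induction on $s\le q$, each address in $A$ that has appeared before the $s$-th probe belongs to a vertex within distance $r+s-1<R$ of $x$. All neighbors of such a vertex lie in $B$. Hence the simulation agrees with the true run under $\pi'$ until it aborts.

An abort requires the true run to probe an address in $A$ that has not yet appeared. Condition on $(m^+,T_{<j})$ and on the vertices whose addresses have appeared so far, together with these addresses. A new address either lies in $\pi'(D)$, which is disjoint from $A$, or has a preimage that is uniform among at least $n-|D|-(q+1)h=(1-o(1))n$ vertices. So the probability that some vertex of the $i_j$-th copy aborts is at most $(1+o(1))\,hq\cdot Lh/n=o(1)$.

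Finally, let $\iota\colon[L]\to A$ be a uniform injection, given $Z$. Put $X_N(B)=X'(\iota(B))$ if $V(B)\subseteq[L]$, and $X_N(B)=c_0$ otherwise. This rule is $L$-symmetric. Given $Z$, for any injection $\lambda\colon V(H)\to[L]$, the map $\iota\circ\lambda$ has the same law as $\pi'$ on the $i_j$-th copy. So $X_N[H]$ has the law of the simulated output, which is at distance $o(1)$ from $c'$.
\end{proof}

Next we serve finitely many graphs with one rule. Compactness is not needed yet.

\begin{Lemma}\label{finite}
Suppose that $v$ is bounded. Let $G_1,\dots,G_k\in\F$, $\eta>0$ and $L\ge\max_i|G_i|$. Then there is an $L$-symmetric random rule $X$ such that, for every $i$,
\[
e_i(X):=\E\,e(G_i,X[G_i])\le\eta,\qquad v_i(X):=\E\,\bar v(G_i,X[G_i])\ge t(G_i)-\eta.
\]
\end{Lemma}

\begin{proof}
Consider the set of vectors in $\R^{2k}$ that are coordinatewise at most
\[
(v_1(X),\dots,v_k(X),-e_1(X),\dots,-e_k(X))
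\]
for some $L$-symmetric $X$. It is convex, since random rules can be mixed. If the lemma fails, then its closure misses $(t(G_1),\dots,t(G_k),0,\dots,0)$. A separating hyperplane gives $\alpha_i,\beta_i\ge0$ and $\gamma>0$ such that
\begin{equation}\label{sep}
\sum_i\alpha_iv_i(X)-\sum_i\beta_ie_i(X)\le\sum_i\alpha_it(G_i)-\gamma
\end{equation}
for all $L$-symmetric $X$. As $v$ is bounded, we may perturb the $\alpha_i$ to positive rationals at the cost of halving $\gamma$. After rescaling, $\sum_i\alpha_i=1$.

Let $H$ be a union of copies of the $G_i$ in which the copies of $G_i$ contain an $\alpha_i$ fraction of the vertices. By concavity, $t(N\times H)\ge\sum_i\alpha_it(G_i)$. Apply Lemma~\ref{extract} to $H$ and $\max(L,|H|)$. The resulting rules are $L$-symmetric and satisfy
\begin{align*}
\sum_i\alpha_ie_i(X_N)&=\E\,e(N\times H,l[N\times H])+o(1)=o(1),\\
\sum_i\alpha_iv_i(X_N)&=\E\,\bar v(N\times H,l[N\times H])+o(1)\ge\sum_i\alpha_it(G_i)-o(1).
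\end{align*}
All $\alpha_i$ are positive, so $e_i(X_N)\to0$ for every $i$. This contradicts \eqref{sep}.
\end{proof}

\begin{Lemma}\label{limit}
If the problem is compact, then there is a symmetric random rule $X$ such that for every $G\in\F$, the choice $X[G]$ is almost surely allowed and $\E\,\bar v(G,X[G])\ge t(G)$.
\end{Lemma}

\begin{proof}
Enumerate $\F$ as $G_1,G_2,\dots$. Let $X_k$ be given by Lemma~\ref{finite} for $G_1,\dots,G_k$, with $\eta=1/k$ and $L\ge k$. The space $C^{\B}$ is compact and metrizable, so a subsequence converges in distribution to a random rule $X$. Permutations act continuously on $C^{\B}$, so $X$ is symmetric.

Fix $G\in\F$ and an injection $\lambda\colon V(G)\to\N$. The rules $Y$ for which $Y[G,\lambda]$ is allowed form a closed set. For large $k$, it contains $X_k$ with probability at least $1-|G|/k$. By the portmanteau theorem, it contains $X$ almost surely. The bound on the value passes to the limit because $Y\mapsto\bar v(G,Y[G,\lambda])$ is continuous.
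\end{proof}

A rule is not yet an algorithm, since it needs distinct integer labels on all vertices. To dispense with them, we use the Aldous--Hoover theorem \cite{Aldous,Hoover} in the following form \cite[Theorem~7.22]{Kallenberg}.

\begin{quote}
Let $(Y_a)$ be random elements of a standard Borel space, indexed by the finite sequences $a=(a_1,\dots,a_k)$ of distinct positive integers. Suppose that their joint law is invariant under the finite permutations of $\N$. Then there are measurable functions $f_k$ such that $(Y_a)$ has the same joint law as $\big(f_k((\xi_{a(I)})_{I\subseteq[k]})\big)$. Here $a(I)=\{a_i:i\in I\}$, and the $\xi_S$, indexed by the finite sets $S\subset\N$ including $\emptyset$, are independent and uniform on $[0,1]$.
\end{quote}

\begin{Lemma}\label{realize}
Let $C$ be a compact metric space and $X$ a symmetric random rule. Then there is an MRLA of radius $2R$ whose output on every graph $G$ has the same law as $X[G]$.
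\end{Lemma}

\begin{proof}
For a sequence $a$ of length $k$, let $Y_a$ be the list of the values $X(a(B))$, where $B$ ranges over the members of $\B$ with vertex set $[k]$. These lists can be regarded as elements of $C^{\N}$. The representation theorem gives measurable functions $f_B$ such that, jointly in $a$ and $B$,
\begin{equation}\label{rep}
\big(X(a(B))\big)\stackrel{d}{=}\big(f_B((\xi_{a(I)})_{I\subseteq[k]})\big).
\end{equation}

Split each seed $\omega_y$ into independent uniform variables: a priority $\rho_y$, and a table $\theta_y(\cdot)$ with one entry for each pair of finite subsets of $\N$. The priorities are almost surely distinct. They order every set of vertices, so each subset of a given set is described by its set of ranks.

Let $S$ be a nonempty set of vertices contained in some $R$-ball. Define
\[
W(S)=\{z:S\subseteq B_R(z)\}=\bigcap_{s\in S}B_R(s),\qquad \bar S=\bigcap_{z\in W(S)}B_R(z).
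\]
Let $y$ be the element of $S$ with the least priority. Then $W(S)\subseteq B_R(y)$ and $S\subseteq\bar S$. Put
\[
\zeta_S=\theta_y\big(\text{ranks of }W(S)\text{ in }B_R(y),\ \text{ranks of }S\text{ in }\bar S\big),\qquad \zeta_\emptyset=g.
\]

Given $G$ and the priorities, the vertex $y$ and the first set of ranks determine $W(S)$, and hence $\bar S$. The second set of ranks then determines $S$. So different sets use different table entries. Therefore, given the priorities, the $\zeta_S$ are independent and uniform.

Every vertex $x$ with $S\subseteq B_R(x)$ can compute $\zeta_S$ within radius $2R$. Indeed, $x$ sees $B_R(s)$ with its seeds for every $s\in B_R(x)$. So it knows $W(S)$, $y$, $B_R(y)$ and $\theta_y$. Since $x\in W(S)$, we have
\[
\bar S=\{s\in B_R(x):W(S)\subseteq B_R(s)\},
\]
so $x$ knows $\bar S$ too.

The algorithm is as follows. The vertex $x$ lists its $R$-ball as $a=(a_1,\dots,a_k)$ by increasing priority, lets $B$ be the corresponding rooted graph on $[k]$, and outputs $f_B((\zeta_{a(I)})_{I\subseteq[k]})$. Condition on the priorities, and let $\lambda$ number $V(G)$ in their order. By \eqref{rep}, the outputs have the joint law of $X[G,\lambda]$, which does not depend on $\lambda$.
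\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{general}}]
Apply Lemma~\ref{realize} to the rule of Lemma~\ref{limit}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Theorem~\ref{general} with the constant function $t=\min v$ shows that every $G\in\F$ has an allowed choice, so $v^*$ is finite. Now apply the theorem with $t=v^*-\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{bounded}}

Since the degrees are bounded, $\F_R$ and $\F_{R+\delta}$ are finite. Let $\Delta$ be the largest number of vertices in a member of $\F_{R+\delta}$.

\begin{proof}[\textbf{Proof of part (a)}]
We have $t\le M$, because $t(G)\le t(N\times G)\le M+o(1)$. Choose $G_1,\dots,G_a\in\F$ in which all members of $\F_{R+\delta}$ occur. Take $K\ge\max(1,M,-v(c_0))$, and then $0<\eta\le\min(1,\eps/4)$, such that
\begin{equation}\label{trunc}
|G_i|\,\frac{M-t(G_i)+1}{M+K}\le\frac\eps3\quad\text{and}\quad|G_i|\,\eta\le\frac\eps3\qquad(i\le a).
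\end{equation}
The pairs $(s_R(G),t(G))$ with $t(G)\ge-K$ form a bounded set in a finite-dimensional space. So we can add graphs $G_{a+1},\dots,G_k$ such that each $G\in\F$ with $t(G)\ge-K$ satisfies, for some $i$,
\begin{equation}\label{net}
\|s_R(G)-s_R(G_i)\|_1\le\eta/K\quad\text{and}\quad t(G)\le t(G_i)+\eta.
\end{equation}
The hypothesis remains true for the bounded function $v_K=\max(v,-K)$. Let $X$ be given by Lemma~\ref{finite} for $v_K$, the graphs $G_1,\dots,G_k$, this $\eta$, and some $L\ge K\Delta^2/\eta$.

The algorithm samples $X$ from $g$ and gives each vertex $y$ the label $\lceil L\omega_y\rceil$. If the labels in $B_R(x)$ are distinct, and the output of $X$ on this labelled ball has value at least $-K$, then $x$ uses that output. Otherwise $x$ outputs $c_0$.

The labels in $B_{R+\delta}(x)$ fail to be distinct with probability at most $\eta/(2K)\le\eps/3$. Given that they are distinct, the outputs of $X$ on $B_\delta(x)$ are distributed as those of $X[G_i]$ around some vertex, for some $i\le a$. By \eqref{trunc}, $X[G_i]$ fails to be allowed with probability at most $\eps/3$. The expected fraction $\phi$ of vertices where $X[G_i]$ has value below $-K$ satisfies $t(G_i)-\eta\le M-(M+K)\phi$. By \eqref{trunc} again, such a vertex exists with probability at most $\eps/3$. Hence $x$ is violated with probability at most $\eps$.

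For $H\in\F_R$, let $p(H)$ be the expectation of $v_K(X(B))$ for a copy $B$ of $H$ labelled from $[L]$. Then $|p(H)|\le K$. Every output of the algorithm has value at least $-K$, which settles the case $t(G)<-K$. A vertex with ball $H$ gets expected value at least $p(H)-\eta$. So in the remaining case, by \eqref{net}, the expected value on $G$ is at least
\[
\langle s_R(G),p\rangle-\eta\ge\langle s_R(G_i),p\rangle-2\eta\ge t(G_i)-3\eta\ge t(G)-\eps.\qedhere
\]
\end{proof}

For part (b) we need two classical results. Erd\H{o}s's theorem \cite{Erdos} says that, given $k$, $s$ and $p>0$, every subset of density at least $p$ in a product of $k$ sufficiently large sets of equal size contains a product of $k$ sets of size $s$. The product Ramsey theorem \cite[Section~5.1]{GRS} says that, given $n_1,\dots,n_k$, $\Delta$ and a number of colors, if the sets $A_i$ are large enough, then every coloring of $\prod_i\binom{A_i}{n_i}$ is constant on $\prod_i\binom{A_i'}{n_i}$ for some $A_i'\subseteq A_i$ of size $\Delta$.

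\begin{proof}[\textbf{Proof of part (b)}]
Let $X$ be the rule of Lemma~\ref{limit}. There are only countably many pairs $(G,\lambda)$, so almost surely $X$ is \emph{valid}, meaning that all choices $X[G,\lambda]$ with $G\in\F$ are allowed. Put $K=\max|v|$ and $\eta=\eps/2$, and take $k\ge\max(\Delta,2K\Delta^2/\eps)$.

For a sequence $a$ of $k$ distinct positive integers, define the \emph{profile} $\varphi_a$ by
\[
\varphi_a(B)=\lfloor v(X(a(B)))/\eta\rfloor,
\]
where $B$ ranges over the copies of members of $\F_R$ with vertex set contained in $[k]$. There are finitely many possible profiles, and the law of $\varphi_a$ does not depend on $a$. Fix a profile $\varphi$ of probability $p>0$. We construct a correct RLA $l_\varphi$ of radius $R$.

A \emph{type} is a member of $\F_R$ with a linear order on its vertices and a nondecreasing coloring by $[k]$. There are finitely many types. Take long intervals of integers $I_1<\dots<I_k$ of equal size. A ball labelled from their union has a type, in which the labels from $I_i$ have color $i$. A labelled ball of a given type is determined by its set of labels.

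The expected fraction of the sequences $a\in\prod_iI_i$ with $\varphi_a=\varphi$ is $p$. Hence some valid outcome $X_0$ of $X$ has fraction at least $p$. By Erd\H{o}s's theorem, this outcome has $\varphi_a=\varphi$ on a product $\prod_iA_i$, where the sets $A_i\subseteq I_i$ are as large as we wish if the intervals are long enough.

Given $j\in\N$, partition $C$ into finitely many cells of diameter at most $1/j$. Apply the product Ramsey theorem once for each type. We obtain sets $A_i'\subseteq A_i$ of size $\Delta$ such that, for balls $B$ labelled from $\bigcup_iA_i'$, the cell of $X_0(B)$ depends only on the type of $B$. For each type $\tau$, let $Y_j(\tau)=X_0(B)$ for one such $B$ of type $\tau$. The intervals and $X_0$ may depend on $j$. Along a subsequence, $Y_j$ converges pointwise to a function $Y$.

In the algorithm $l_\varphi$, the vertices are ordered by their seeds, and $y$ has color $\lceil k\omega_y\rceil$. A vertex outputs $Y(\tau)$, where $\tau$ is the type of its $R$-ball.

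If the seeds are distinct, then $B_{R+\delta}(x)$ can be labelled from $\bigcup_iA_i'$ with the order and the colors preserved. Since $X_0$ is valid, the outputs of $Y_j$ on $B_\delta(x)$ are within $1/j$ of outputs that do not violate $x$. The constraint is closed, so $Y$ does not violate $x$. Thus $l_\varphi$ is correct.

Suppose that the colors in $B_R(x)$ are distinct, and let $B$ be this ball labelled by its colors. Every ball of the same type $\tau$ labelled from $\bigcup_iA_i'$ equals $a(B)$ for some $a\in\prod_iA_i$. Hence $v(Y_j(\tau))\ge\eta\varphi(B)$, and by continuity $v(Y(\tau))\ge\eta\varphi(B)$.

Now let $l'$ use $g$ to draw $\varphi$ with the law of $\varphi_a$, and then run $l_\varphi$. We have $\E\,\eta\varphi(B)\ge\E\,v(X(B))-\eta$, and the colors in a ball fail to be distinct with probability at most $\Delta^2/(2k)$. Therefore
\[
\E\,\bar v(G,l'[G])\ge\E\,\bar v(G,X[G])-\eta-K\Delta^2/k\ge t(G)-\eps.\qedhere
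\]
\end{proof}

\section{The relations between radius, information and compactness}\label{sec:sharp}

We show that the radius, the information bound and the compactness assumption in Theorem~\ref{general} cannot be improved. We start with the radius. Even for ordinary preprocessing, removing either the $\eps$ or the degree bound from Cs\'oka's theorem forces the radius to double.

\begin{Proposition}\label{radius}
For every $r\ge1$ there are local choice problems with finite $C$ and the following properties.
\begin{itemize}
\item[(a)] The degrees are bounded. For some constant $\kappa$, a correct PRLA of radius $r$ has expected value at least $v^*(G)-\kappa$ on every $G\in\F$, but no correct MRLA of radius $2r-1$ does.
\item[(b)] The degrees are unbounded. For some constant $\kappa>0$, a correct PRLA of radius $r$ has expected value at least $\kappa$ on every $G\in\F$, but for every correct MRLA of radius $2r-1$, the infimum of its expected values is $0$.
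\end{itemize}
\end{Proposition}

Both examples use the following graph $\Gamma$. It has four \emph{corners} $u_1,u_2,w_1,w_2$. For each pair $(i,j)$ it has two \emph{twins} $x_{ij},x'_{ij}$, each joined to $u_i$ and to $w_j$ by paths of length $r$. A \emph{checker} is joined to all four corners by paths of length $r$. All these paths are internally disjoint. The vertices $u_i$, the vertices $w_j$, the twins and the checker are marked with one, two, three and four loops, respectively. Let $\gamma=|\Gamma|$.

We will require $x_{ij}$ and $x'_{ij}$ to output the same sign $\sigma_{ij}$, and we put $\sigma=\prod_{i,j}\sigma_{ij}\in\{-1,1\}$. The next lemma rests on the familiar fact that the $4$-cycle density of a $\pm1$-valued kernel can be arbitrarily small, but not zero.

\begin{Lemma}\label{gadget}
For every $n$ there is an RLA of radius $r$ on $\Gamma$ in which the twins agree, the checker can compute $\sigma$, and $\E\sigma=2^{-n}$. In every RLA of radius $2r-1$ in which the twins almost surely output equal signs, $\E\sigma>0$.
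\end{Lemma}

\begin{proof}
Read a uniform vector $z(\cdot)\in\mathbb F_2^n$ from the seed of each corner, and let $\sigma_{ij}=(-1)^{\langle z(u_i),z(w_j)\rangle}$. Then
\[
\sigma=(-1)^{\langle z(u_1)+z(u_2),\,z(w_1)+z(w_2)\rangle}.
\]
This has mean $2^{-n}$, and the checker sees all four vectors.

For the second statement, note that the $(r-1)$-ball of a corner is a spider with five legs of $r-1$ vertices each, and that the four spiders are disjoint. Number the legs, and let $U_i$ and $W_j$ be the seed vectors of the spiders at $u_i$ and $w_j$. The $(2r-1)$-ball of a twin consists of the twin itself and two spiders, and the twin is attached to the end of one leg of each. (For $r=1$ the legs are empty and it is attached to the centers.)

Write the output of a twin as $F(\omega,U,a,W,b)$, where $\omega$ is its own seed and $a,b\in[5]$ are the legs to which it is attached. Agreement of $x_{11}$ and $x'_{11}$ means that
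\begin{equation}\label{twins}
F(\omega,U,a,W,b)=F(\omega',U,a',W,b')\quad\text{almost surely}
\end{equation}
for one quadruple with $a\ne a'$ and $b\ne b'$, where $\omega,\omega',U,W$ are independent. Permuting the legs preserves the law of the seeds and the isomorphism type of the ball. So \eqref{twins} holds for all such quadruples.

Independence of $\omega$ and $\omega'$ shows that $F$ almost surely does not depend on its first argument. For any two pairs $(a,b)$, some third pair differs from both in both coordinates. So $F$ almost surely equals a function $f(U,W)\in\{-1,1\}$, and $\sigma_{ij}=f(U_i,W_j)$. Consequently
\[
\E\sigma=\E_{U_1,U_2}\Big(\E_W f(U_1,W)f(U_2,W)\Big)^2.
\]
This is the squared Hilbert--Schmidt norm of $TT^*$, where $T\ne0$ is the integral operator with kernel $f$. Hence it is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{radius}]
Let $C=\{+,-,*\}\cup\{-1,0,1\}$. Each number is its own value, and the three symbols have value $0$. Twins must output equal signs $+$ or $-$, and all other vertices except the checkers must output $*$. We take $\delta=4r$, so that every $\delta$-ball below is a whole component.

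(a) Let $\F$ consist of the unions of at least one copy of $\Gamma$ and at least one isolated vertex. The checker must output the number $-\sigma$. If $G$ has $n$ vertices and an $\alpha$ fraction of them are isolated, then $v^*(G)=(1-\alpha)/\gamma$. With $\kappa=1/\gamma$, the target is $-\alpha/\gamma$.

A PRLA knows $n$, so by Lemma~\ref{gadget} it can achieve $-(1-\alpha)2^{-n}/\gamma$. This is enough, as $\alpha\ge1/n$. For a correct MRLA of radius $2r-1$, Lemma~\ref{gadget} applies for almost every fixed $g$. So its expected value is $-(1-\alpha)\beta/\gamma$, with $\beta>0$ independent of $G$. This is below the target when $\alpha$ is small.

(b) Build $\Gamma_k$ from $k$ copies of $\Gamma$ by deleting their checkers and adding $k$ new checkers, each with four loops. Every new checker is joined by $j$ parallel edges to each of the four former neighbors of the checker of the $j$-th copy, for all $j\in[k]$. Then $|\Gamma_k|=k\gamma$. Let $\F$ consist of the unions of graphs $\Gamma_k$ with $k\ge64$. Write $\sigma^{(j)}$ for the product $\sigma$ in the $j$-th copy. Each checker must output $1$ if $\sum_j\sigma^{(j)}\le k^{2/3}$, and $0$ otherwise.

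Run the algorithm of Lemma~\ref{gadget} with $n=|G|$. A checker sees all the corners of its component within radius $r$, and groups them by the edge multiplicities, so it can compute its output. The $\sigma^{(j)}$ are independent with mean $2^{-n}\le1/k$. By Chebyshev's inequality, a checker outputs $0$ with probability at most $k/(k^{2/3}-1)^2\le1/2$. So we can take $\kappa=1/(2\gamma)$.

Now take a correct MRLA of radius $2r-1$. The ball of a twin is the same as in $\Gamma$, and lies within its own copy. So for almost every $g$, the $\sigma^{(j)}$ are independent and identically distributed, with a positive mean that does not depend on $k$. By the law of large numbers and dominated convergence, the expected value on $\Gamma_k$ tends to $0$.
\end{proof}

Next, the bound $o(n)$ cannot be replaced by any linear bound.

\begin{Proposition}
For every $\alpha>0$ there is a problem with $C=\{0,1\}$ and bounded degrees that has no correct MRLA of any radius, but has a correct ILA with $r=q=0$ and $I(m;\pi)\le\alpha n$.
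\end{Proposition}

\begin{proof}
Let $\F$ consist of the unions of cycles whose lengths are multiples of $2\ell$, with a loop at every $\ell$-th vertex. Consecutive looped vertices must get different outputs, and the other vertices must get $0$. The center picks a solution and publishes the addresses of the vertices with output $1$. Then
\[
I(m;\pi)\le\log\binom{n}{n/(2\ell)}\le\frac n{2\ell}\log(2e\ell),
\]
which is at most $\alpha n$ for large $\ell$.

Given an MRLA, take a long cycle and two distant looped vertices that must get different outputs. Given $g$, their outputs are independent and identically distributed, so they agree with probability at least $1/2$.
\end{proof}

Without compactness, Cs\'oka's theorem extends neither to unbounded degrees nor to informed algorithms. In particular, the violations in Theorem~\ref{bounded}(a) are unavoidable.

\begin{Proposition}
There are two problems with countable $C$ and $v=0$ that have no correct MRLA of any radius, such that
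\begin{itemize}
\item[(a)] the first, on forests, has a correct PRLA of radius $0$;
\item[(b)] the second, on unions of cycles, has a correct ILA with $r=q=0$ and no message.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Let $C=\N$. Adjacent vertices must have equal outputs, and $c(x)$ must be at least the degree of $x$. With preprocessing, every vertex can output $n$. Given an MRLA of radius $R$, join a vertex $x$ by a path of length $R+2$ to the center of a star with $k$ leaves. The law of $c(x)$ does not depend on $k$, yet $c(x)\ge k$ almost surely for every $k$. This is impossible.

(b) The outputs are pairs $(K,a)$ with $a\in[K]$. Adjacent vertices must have the same $K$ and different $a$. An ILA can output $(n,\pi(x))$.

Suppose that an MRLA of radius $R$ is correct, and fix a $g$ for which it is almost surely correct on a long cycle. The first coordinates at two distant vertices are independent and equal, so $K$ is almost surely constant. We finish with the standard Ramsey argument. Take a long sequence of independent seeds, and color each subsequence of length $2R+1$ by the output at the middle of a path carrying these seeds. There are $K$ colors, so some subsequence of length $2R+2$ is homogeneous. Placed along the cycle, it gives two adjacent vertices the same output. But for each of the finitely many subsequences, this has probability $0$.
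\end{proof}

Finally, we turn to the question left open in \cite{Csoka}. For bounded degrees, a \textbf{weakly statistical} algorithm (WRLA) is an RLA of radius $r$ whose vertices also receive a common estimate $\hat s$ of $s_r(G)$, as obtained from a large random sample of balls. The estimate is independent of the seeds, and $\|\hat s-s_r(G)\|_2\le\eta$ with probability at least $1-\eta$, where the algorithm may prescribe $\eta>0$. The question is whether these algorithms are as strong as MRLAs when $v$ is not bounded from below. They are.

\begin{Proposition}
A local choice problem on a family of bounded degree is approximable in WRLA if and only if it is approximable in MRLA.
\end{Proposition}

\begin{proof}
A PMRLA can generate $\hat s$ from $g$, so one direction follows from Cs\'oka's theorem.

Conversely, let $l$ be a correct MRLA of radius $r$ with error at most $\eps$. Fixing $g$ gives an RLA $l_g$, which is correct for almost every $g$. For $H\in\F_r$, let $p_g(H)$ be the expected value of $l_g$ at a vertex with ball $H$, and let $p=\E_g\,p_g$. We have $p_g\le M$ and $\langle s_r(G),p\rangle\ge v^*(G)-\eps>-\infty$ for all $G\in\F$. So every coordinate of $p_g$ is integrable.

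By the law of large numbers, there are $g_1,\dots,g_k$ such that the $l_{g_i}$ are correct, the vectors $p_{g_i}$ are finite, and their average is within $\eps$ of $p$ in the Euclidean norm. Let $K=1+\max_i\|p_{g_i}\|_2$ and prescribe $\eta=\eps/K$. Run the $l_{g_i}$ for which $\langle\hat s,p_{g_i}\rangle$ is largest.

Compared with $\max_i\langle s_r(G),p_{g_i}\rangle$, we lose at most $2K\eta$ when the estimate is accurate, and at most $2K$ otherwise. The expected loss is thus at most $4\eps$. As the maximum is at least $\langle s_r(G),p\rangle-\eps$, the total error is at most $6\eps$.
\end{proof}

Proposition~\ref{radius} shows that the radius in Theorem~\ref{general} is optimal for every $r$ when $q=0$. We have not determined the exact cost of the probes.

\begin{Question}
For $q\ge1$, what is the smallest radius that can replace $2(r+q)$ in Theorem~\ref{general}?
\end{Question}

\end{document}
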